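# A complex Rogers–Brascamp–Lieb–Luttinger inequality, and maximizers without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Maldague proved that forms built from four linear maps $\mathbb R^4\to\mathbb R^2$ have maximizers among sets of prescribed measures, provided the maps have a partial symmetry. We remove this hypothesis and give a necessary and sufficient condition, valid in every dimension, which generic data satisfy. The main step is to extend the Rogers–Brascamp–Lieb–Luttinger inequality to complex coefficients. We do this with a monotonicity formula for the porous medium equation. We also determine the cases of equality for irredundant systems of complex forms in two variables.

## 1. Introduction

Let $V$ be a Euclidean space and let $L_1,\dots,L_n:V^m\to V$ be linear surjections. Put
$$\Lambda(\mathbf f)=\int_{V^m}\prod_{j=1}^n f_j(L_jz)\,dz,\qquad \Theta(\mathbf e)=\sup\{\Lambda(\mathbf E):|E_j|=e_j\}.$$
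Sets are identified with their indicator functions, modulo null sets. A *maximizer* is a tuple $\mathbf E$ attaining $\Theta(\mathbf e)$. The datum $\mathcal L=(L_j)$ is *nondegenerate* if any $m$ of the maps together define an isomorphism of $V^m$. We write $B_r$ for the open ball of radius $r$ about $0$, and $f^*$ for the symmetric decreasing rearrangement of $f$.

### Previous results

If $L_jz=\sum_k a_{jk}z_k$ with **real** scalars $a_{jk}$, then $\Lambda(\mathbf f)\le\Lambda(\mathbf f^*)$. This is the inequality of Rogers [R] and Brascamp–Lieb–Luttinger [BLL]. Under admissibility hypotheses, its cases of equality were found by Burchard [Bu], Christ [Ch] and Christ–O'Neill [CO].

Beyond scalar coefficients, the best existence theorem known to me is that of Christ and Maldague [CM, Theorem 4.1]. They consider four nondegenerate maps $\mathbb R^4\to\mathbb R^2$ with the *partial symmetry* $L_j(\mathbf x,\mathbf y)=(L_j^1\mathbf x,L_j^2\mathbf y)$, and prove that maximizers exist for every $\mathbf e$. They also prove convexity and smoothness of symmetrized maximizers for small partially symmetric perturbations of suitable scalar data, and they give examples without maximizers. They conjecture that generic maximizers are not ellipsoids (Conjecture 1), and that their existence and convexity results extend to generic data without partial symmetry (Conjecture 5).

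Over $\mathbb C$, Saroglou and Wannerer [SW] proved a symmetrization inequality for functions of a determinant. I know of no earlier complex version of the general inequality.

### New results

**Theorem A.** *Let $(a_{jk})$ be a complex $n\times m$ matrix of rank $m$ with nonzero rows $a_j$. Let $L_jz=\sum_k a_{jk}z_k$ on $(\mathbb C^d)^m$. Then $\Lambda(\mathbf f)\le\Lambda(\mathbf f^*)$ for all measurable $f_j:\mathbb C^d\to[0,\infty]$.*

For $m=2$, call positive radii $r_1,\dots,r_n$ *irredundant* if for each $j$ there is $y\in\mathbb C^2$ with $|a_jy|/r_j>|a_iy|/r_i$ for all $i\ne j$. This is an open condition. It holds for $r_j=|a_j|$ when the rows are pairwise independent.

**Theorem B.** *Let $m=2$. Suppose the points $[a_j]\in\mathbb{CP}^1$ are distinct and do not all lie on one circle. Let $|E_j|=|B_{r_j}|$ with irredundant radii. Then $\mathbf E$ is a maximizer if and only if*
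$$E_j=L_jv+TB_{r_j}\qquad(1\le j\le n)$$
*for some $v\in(\mathbb C^d)^2$ and some $T\in GL(d,\mathbb C)$ with $|\det T|=1$.*

In particular, Steiner symmetrization can strictly decrease $\Lambda$. For the forms $x,y,x+y,x+iy$, it moves discs with centers $0,1,1,i$ to discs with centers $0,1,1,0$.

Call a real matrix *semisimple* if it is diagonalizable over $\mathbb C$.

**Theorem C.** *Let $n>m\ge2$. Let $L_jz=\sum_k A_{jk}z_k$ be a nondegenerate datum on $(\mathbb R^d)^m$ whose coefficients $A_{jk}$ are commuting semisimple matrices. Then maximizers exist for every $\mathbf e\in(0,\infty)^n$.*

The existence theorem of [CM] is the case $n=4$, $m=d=2$, with diagonal $A_{jk}$.

Now let $L_1,\dots,L_4:\mathbb R^{2d}\to\mathbb R^d$ be **any** nondegenerate datum. Write $L_3=P_1L_1+P_2L_2$ and $L_4=P_3L_1+P_4L_2$. The $P_i$ are invertible, and we define the *cross-ratio*
$$A=P_1P_3^{-1}P_4P_2^{-1}.$$

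**Theorem D.** *Maximizers exist for every $\mathbf e\in(0,\infty)^4$ if and only if $A$ is semisimple. In particular, for every $d$, they exist for an open dense set of data of full measure.*

For $d=2$, partial symmetry holds in some coordinates exactly when $A$ is diagonalizable over $\mathbb R$. So it excludes the open set of data for which $A$ has nonreal eigenvalues.

**Corollary E.** *Consider four nondegenerate maps $\mathbb R^4\to\mathbb R^2$.*

1. *If $A$ has nonreal eigenvalues, then for every $\mathbf e$ some maximizer consists of ellipses. For a nonempty open set of pairs $(\mathcal L,\mathbf e)$, every maximizer does.*
2. *Let $\mathcal L^0$ have real scalar coefficients, and let $(\mathcal L^0,\mathbf e)$ be strictly admissible and generic in the sense of [CM]. Then every $\mathcal L$ close enough to $\mathcal L^0$ with semisimple cross-ratio has a maximizer consisting of strongly convex sets with $C^\infty$ boundaries.*

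Theorem D and part 2 prove Conjecture 5 of [CM] in the setting of that paper. Part 1 disproves Conjecture 1 when "generic" refers to all data. I do not settle Conjecture 1 within the partially symmetric class, or convexity in that class far from scalar data. Part 2 uses [CM, Theorem 4.3]. No other statement here relies on a result of [CM].

We often use one elementary estimate. In all our settings, each $L_j$ belongs to a set of $m$ maps that can serve as coordinates. Hence, for functions bounded by $M$ in $L^1$ and in $L^\infty$,
$$|\Lambda(\mathbf f)-\Lambda(\mathbf g)|\le C_M\sum_j\|f_j-g_j\|_1. \tag{1}$$
It follows that $\Theta$ is continuous on $[0,\infty)^n$. It is also nondecreasing in each variable, homogeneous of degree $m$, and positive exactly when all $e_j>0$.

## 2. A divergence identity

In Sections 2–4 we work in the setting of Theorem A. We identify $\mathbb C^d$ with $\mathbb R^N$, where $N=2d$. The real inner product satisfies $\langle cu,cv\rangle=|c|^2\langle u,v\rangle$ for $c\in\mathbb C$.

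The letters $I$ and $J$ denote subsets of $\{1,\dots,n\}$ of sizes $m$ and $m+1$. Let $a_I$ be the square matrix with rows $a_j$, $j\in I$. For $\xi\in(\mathbb C^d)^n$ put
$$D_J\xi=\sum_{k\in J}c_{J,k}\,\xi_k,\qquad c_{J,k}=\pm\det a_{J\setminus\{k\}},$$
with alternating signs, so that $\sum_{k\in J}c_{J,k}a_k=0$. If $\det a_I\neq0$, let $\zeta_I\in(\mathbb C^d)^m$ solve $L_j\zeta_I=\xi_j$ for $j\in I$. Then
$$D_J\xi=c_{J,k}(\xi_k-L_k\zeta_I)\qquad\text{when }J=I\cup\{k\}. \tag{2}$$

A *cutoff* is a smooth nondecreasing function $\phi:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,\varepsilon]$ for some $\varepsilon>0$. Given a cutoff, define for $p\in\mathbb R^n$
$$F(p)=\prod_j\phi(p_j),\qquad W(p)=\pi^{-m}\int_{\mathbb C^m}F\big(p_1-|a_1y|^2,\dots,p_n-|a_ny|^2\big)\,dy.$$
The function $W$ is smooth, and it vanishes if some $p_j\le\varepsilon$. Write $\partial_I=\prod_{j\in I}\partial_{p_j}$, and set
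$$w_I=|\det a_I|^2\,\partial_IW,\qquad b_k=\sum_{I\ni k}w_I,\qquad Q(p,\xi)=\sum_J\partial_JW(p)\,|D_J\xi|^2.$$
All three are nonnegative, because no factor $\phi$ is differentiated more than once.

**Lemma 1.** *We have $\sum_Iw_I=F$. Consequently $0\le b_k\le F$ and $\sum_kb_k=mF$.*

*Proof.* The identity at $p$ involves $F$ only near $\prod_j(-\infty,p_j]$. So we may replace $F$ by a function in $C_c^\infty((0,\infty)^n)$. Then $W$ and its derivatives are supported in the positive orthant and grow at most polynomially. Take Laplace transforms at $s\in(0,\infty)^n$. The complex Gaussian integral and the Cauchy–Binet formula give
$$\widehat W(s)=\widehat F(s)\,\pi^{-m}\int_{\mathbb C^m}e^{-\sum_j s_j|a_jy|^2}dy=\frac{\widehat F(s)}{\sum_I|\det a_I|^2\prod_{j\in I}s_j}.$$
Thus $\sum_Iw_I$ and $F$ have the same Laplace transform. ∎

**Lemma 2.** *Let $p_j:\mathbb C^d\to[0,\infty)$ be continuous, compactly supported, and smooth where positive. Put $p(z)=(p_j(L_jz))_j$ and $\xi_j(z)=(\nabla p_j)(L_jz)$. Then*
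$$\int\sum_k\partial_kF(p)\,|\xi_k|^2\,dz+\int\sum_kb_k(p)\,(\Delta p_k)(L_kz)\,dz=\int Q(p,\xi)\,dz. \tag{3}$$
*The integrands are taken to be zero where some $p_j(L_jz)=0$.*

*Proof.* Consider the smooth, compactly supported vector field
$$Y(z)=\sum_{\det a_I\ne0}w_I(p(z))\,\zeta_I(z).$$
In the linear coordinates $(L_jz)_{j\in I}$, the field $\zeta_I$ is $(\nabla p_j)_{j\in I}$. Its divergence is therefore $\sum_{j\in I}\Delta p_j$. Lemma 1 gives $\sum_I\partial_kw_I=\partial_kF$, so
$$\begin{aligned}\operatorname{div}Y&=\sum_kb_k\Delta p_k+\sum_{I,k}\partial_kw_I\,\langle\xi_k,L_k\zeta_I\rangle\\&=\sum_kb_k\Delta p_k+\sum_k\partial_kF\,|\xi_k|^2-\sum_I\sum_{k\notin I}\partial_kw_I\,\langle\xi_k,\xi_k-L_k\zeta_I\rangle .\end{aligned}$$
By (2), the term $(I,k)$ of the last sum equals $\partial_JW\,\langle c_{J,k}\xi_k,D_J\xi\rangle$, where $J=I\cup\{k\}$. This expression vanishes when $\det a_I=0$, so those $I$ may be included. Summing over $k\in J$ gives $\partial_JW\,|D_J\xi|^2$. Hence the last sum is $Q$. Now use $\int\operatorname{div}Y=0$. ∎

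The field $Y$ is modeled on Jacobi's formula, which writes a least squares solution as an average of solutions of square subsystems. Positivity rests on the classical fact that the reciprocal of a Hermitian determinant is the Laplace transform of a positive measure; see [SS].

## 3. Proof of Theorem A

We use a nonlinear version of the heat flow method of [CLL, BCCT]. Let $\gamma>1$, and let $f\ge0$ be bounded with compact support. Let $u(t)=S_\gamma(t)f$ solve the porous medium equation $\partial_tu=\Delta u^\gamma$ on $\mathbb R^N$ with $u(0)=f$. We need four known facts. The first three can be found in [V].

**(P1)** The solution lies in $C([0,\infty);L^1)$, conserves mass, and satisfies $0\le u\le\|f\|_\infty$. Its support is bounded on bounded time intervals. For $t>0$ it is continuous, and it is smooth where positive. The map $S_\gamma(t)$ is an $L^1$ contraction.

**(P2)** (Aronson–Bénilan [AB].) Where $u>0$, the pressure $p=\frac\gamma{\gamma-1}u^{\gamma-1}$ satisfies
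$$\partial_tu=\nabla u\cdot\nabla p+u\Delta p,\qquad \Delta p\ge-\frac\kappa t,\qquad \kappa=\frac N{N(\gamma-1)+2}.$$

**(P3)** (Aleksandrov reflection.) If $f$ is supported in $B_R$, then $u(x,t)\ge u(x',t)$ whenever $|x'|\ge|x|+2R$. This is the comparison principle applied to $u$ and its reflection in the hyperplane bisecting $x$ and $x'$.

**(P4)** (Bénilan–Boccardo–Herrero [BBH].) As $\gamma\to\infty$, $S_\gamma(1)f$ converges in $L^1$ to $\bar f=f+\Delta w$. Here $0\le w\in L^1$, $0\le\bar f\le1$, and $w(\bar f-1)=0$ almost everywhere.

**Proposition 3.** *For any such solutions $u_1,\dots,u_n$, the function $t^{\kappa(n-m)}\Lambda(\mathbf u(t))$ is nondecreasing on $(0,\infty)$.*

*Proof.* Let $\psi$ be a convex cutoff with $\psi'\le1$. Then $\psi(s)\le s\psi'(s)\le s$ for $s\ge0$. Write $\psi(u_j)=\phi(p_j)$, where $\phi$ is a cutoff. By (P2),
$$\partial_t\psi(u_k)=\phi'(p_k)|\nabla p_k|^2+u_k\psi'(u_k)\Delta p_k .$$
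Put $G_k=u_k\psi'(u_k)\prod_{j\ne k}\psi(u_j)$, with each $u_j$ evaluated at $L_jz$. Then $b_k\le F\le G_k\le\prod_ju_j$. Lemmas 1 and 2 and (P2) give
$$\frac d{dt}\Lambda(\psi(\mathbf u))=\int Q+\int\sum_k(G_k-b_k)\Delta p_k\ \ge\ -\frac\kappa t\big(n\Lambda(\mathbf u)-m\Lambda(\psi(\mathbf u))\big).$$
Integrate over $[t_1,t_2]\subset(0,\infty)$ and let $\psi(s)\to s$. By dominated convergence,
$$\Lambda(\mathbf u(t_2))-\Lambda(\mathbf u(t_1))\ge-\kappa(n-m)\int_{t_1}^{t_2}\Lambda(\mathbf u(t))\,\frac{dt}t .$$
So the continuous function $t^{\kappa(n-m)}\Lambda(\mathbf u(t))$ has nonnegative distributional derivative. ∎

Let $E$ be bounded and $\tau\ge1$, and apply (P4) to $f=\tau1_E$. Since $\Delta w$ is bounded, $w\in W^{2,2}_{\rm loc}$. Hence $\bar f=f$ almost everywhere on $\{w=0\}$. On $\{w>0\}$ we have $\bar f=1$. As $\bar f\le 1$, it is the indicator of a set $E^\tau\supset E$ of measure $\tau|E|$. Define
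$$E(\tau)=\tau^{-1/N}E^\tau,\qquad E(\infty)=E^*.$$
Then $E(1)=E$ and $|E(\tau)|=|E|$. This is a rescaled Hele-Shaw flow. Its analogue on the line is the sliding of intervals used in [BLL].

**Proposition 4.** *For bounded sets, $\tau\mapsto E(\tau)$ is continuous in $L^1$ on $[1,\infty]$, and $\Lambda(\mathbf E)\le\Lambda(\mathbf E(\tau))$ for all $\tau\in[1,\infty]$.*

*Proof.* The contraction property gives $|E^\tau\triangle E^{\tau'}|\le|\tau-\tau'||E|$. This proves continuity at finite $\tau$.

Suppose $E\subset B_R$. Property (P3) passes to the limit $\gamma\to\infty$. Therefore $B_{\rho-2R}\subset E^\tau\subset B_\rho$, where $\rho$ is the essential supremum of $|x|$ on $E^\tau$. Thus $E(\tau)$ lies between centered balls whose radii differ by at most $2R\tau^{-1/N}$. This proves continuity at $\infty$.

The equation has the scaling $S_\gamma(1)(\tau f)=\tau S_\gamma(\tau^{\gamma-1})f$. Proposition 3, between times $1$ and $\tau^{\gamma-1}$, gives
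$$\Lambda\big(S_\gamma(1)1_{\mathbf E}\big)\le\tau^{(\gamma-1)\kappa(n-m)-n}\,\Lambda\big(S_\gamma(1)(\tau1_{\mathbf E})\big).$$
As $\gamma\to\infty$, $(\gamma-1)\kappa\to1$. By (P4) and (1),
$$\Lambda(\mathbf E)\le\tau^{-m}\Lambda(\mathbf E^\tau)=\Lambda(\mathbf E(\tau)).$$
The case $\tau=\infty$ follows by continuity. ∎

Taking $\tau=\infty$ proves Theorem A for bounded sets. Monotone convergence extends it to all measurable sets. The formula $f=\int_0^\infty1_{\{f>t\}}\,dt$ extends it to functions. ∎

## 4. Proof of Theorem B

Call the tuples in Theorem B *standard*. They form the orbit of $(B_{r_j})_j$ under the group of maps $E_j\mapsto L_jv+TE_j$. This group preserves measures and $\Lambda$, so standard tuples are maximizers.

For the converse, we show that $Q$ must vanish for a maximizer. This classifies the maximizers close to balls, and the flow handles the rest. Combining a flow with a local analysis is a strategy of Christ [Ch].

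For a fixed index $j$ we use the following coordinates. Choose $y^0,y^1\in\mathbb C^2$ with $y^0\ne0$, $a_jy^0=0$ and $a_jy^1=1$. Writing $z=y^1u+y^0w$ with $u,w\in\mathbb C^d$, we have
$$L_jz=u,\qquad L_iz=\delta_i(w-c_iu)\quad(i\ne j). \tag{4}$$
Here $\delta_i=a_iy^0\ne0$, and the $c_i$ are distinct.

### 4.1. A lower bound for $Q$

Let $p\in(0,\infty)^n$. Say that $j$ is *maximal* at $[y]\in\mathbb{CP}^1$ if it maximizes $|a_jy|^2/p_j$. Say that $j$ is *active* for $p$ if it is the only maximal index at some point. This is an open condition on $p$. Irredundancy says that all indices are active for $(r_j^2)_j$.

An *$\varepsilon$-cutoff* is a cutoff equal to $0$ on $(-\infty,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$.

**Lemma 5.** *Let $J_0$ be a triple of indices active for $p^0$. There is $c>0$ such that $Q(p,\xi)\ge c|D_{J_0}\xi|^2$ for all $\xi$, all $p$ near $p^0$, and all $\varepsilon$-cutoffs with $\varepsilon$ small.*

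*Proof.* Put
$$\Gamma_J(q)=\{y\in\mathbb C^2:\ |a_jy|^2=q_j\ (j\in J),\ \ |a_jy|^2<q_j\ (j\notin J)\}.$$
In the integral for $\partial_JW$, write $\phi(p_j-s)=\int_{q_j>s}\phi'(p_j-q_j)\,dq_j$ for $j\notin J$. Apply the coarea formula to $y\mapsto(|a_jy|^2)_{j\in J}$, whose Jacobian is bounded on bounded sets. This gives
$$\partial_JW(p)\ge c\int\mathcal H^1(\Gamma_J(q))\prod_j\phi'(p_j-q_j)\,dq .$$
The product is a probability density concentrated near $p^0$. If $\Gamma_J(q)$ is nonempty, it contains a circle $\{e^{i\theta}y\}$ whose length is bounded below. There are only finitely many families of triples. By linear algebra, it therefore suffices to prove the following claim for almost every $q$.

*Claim. If $D_J\xi=0$ whenever $\Gamma_J(q)\neq\emptyset$, then there is $\zeta$ with $\xi_j=L_j\zeta$ for every $j$ active for $q$.*

Any four of the numbers $|a_jy|^2$ depend on only three real parameters, since $y_1$ may be taken real. So for almost every $q$, at most three indices are maximal at any point. Fix such a $q$. Two given indices tie along a circle, and there are only finitely many *triple points*, where three indices are maximal. If $i,j,k$ are maximal at a triple point, then $\Gamma_{\{i,j,k\}}(q)\neq\emptyset$. By (2), $\zeta_{\{i,j\}}=\zeta_{\{j,k\}}$.

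Let $C_j$ be the set where $j$ is maximal. In the chart $a_jy=1$, it is an intersection of closed discs with distinct centers, by (4). If $j$ is active, $\partial C_j$ is a closed convex curve. At each point of this curve other than the triple points, exactly one further index $i$ is maximal, and $i$ can change only at a triple point. Hence $\zeta_{\{i,j\}}$ has a single value $\zeta_j$ along $\partial C_j$, and $L_j\zeta_j=\xi_j$.

At a point where exactly two indices $i,j$ are maximal, both are active, and $\zeta_i=\zeta_{\{i,j\}}=\zeta_j$. So the function equal to $\zeta_j$ on $C_j$, for active $j$, is well defined and locally constant on the sphere minus the triple points. That set is connected, so the function is constant. This proves the claim. ∎

### 4.2. Maximizers are superlevel sets

Define $K_j[\mathbf f]$, which does not depend on $f_j$, by $\Lambda(\mathbf f)=\int f_jK_j[\mathbf f]$. In the coordinates (4),
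$$K_j[\mathbf f](u)=C\int\prod_{i\ne j}f_i\big(\delta_i(w-c_iu)\big)\,dw .$$
For integrable functions with values in $[0,1]$,
$$\|K_j[\mathbf f]-K_j[\mathbf g]\|_\infty\le C\sum_i\|f_i-g_i\|_1 . \tag{5}$$
Approximation by $C_c$ functions shows that $K_j[\mathbf f]$ is continuous and vanishes at infinity.

Let $K_j^*$ be this function for the balls $B_{r_i}$. Then $K_j^*(u)=C|S_u|$, where
$$S_u=\bigcap_{i\ne j}B(c_iu,\rho_i),\qquad\rho_i=r_i/|\delta_i| .$$
The function $K_j^*$ is radial. By Brunn–Minkowski, its $N$th root is concave on its support. Let $\lambda_j$ be its value on the sphere $|u|=r_j$. Since $j$ is active, $\lambda_j>0$.

For $|u|=r_j$, none of the balls defining $S_u$ contains another. Otherwise $|c_i-c_k|r_j\le\rho_k-\rho_i$ for some $i\ne k$. Then $|a_jy|\le r_j$ and $|a_iy|\le r_i$ would imply $|a_ky|\le r_k$, contrary to irredundancy. It follows that $\lambda_j<K_j^*(0)$. Concavity now gives
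$$K_j^*(u)>\lambda_j\ \text{ for }|u|<r_j,\qquad K_j^*(u)<\lambda_j\ \text{ for }|u|>r_j. \tag{6}$$

Put $e_j=|B_{r_j}|$. By Theorem A and (5), $\Theta$ is $C^1$ and $\partial_j\Theta(\mathbf e)=\lambda_j$. Euler's identity gives
$$\sum_j\lambda_je_j=2\Theta(\mathbf e). \tag{7}$$

Now let $\mathbf E$ be a maximizer, and put $K_j=K_j[\mathbf E]$. For any set $X$ of finite measure, Theorem A and (6) give
$$\int_X(K_j-\lambda_j)\le\int_{X^*}(K_j^*-\lambda_j)\le\int_{B_{r_j}}(K_j^*-\lambda_j)=\int_{E_j}(K_j-\lambda_j).$$
The second inequality is strict unless $|X|=e_j$. Since $E_j$ maximizes the left side, it lies between $\{K_j>\lambda_j\}$ and $\{K_j\ge\lambda_j\}$. These two sets also maximize the left side, so both have measure $e_j$. From now on we take
$$E_j=\{K_j>\lambda_j\},$$
which is a bounded open set.

### 4.3. Torsion functions

Choose increasing open sets with smooth boundary such that $\{K_j\ge\lambda_j+1/\nu\}\subset E_j^\nu\Subset E_j$. Let $p_j^\nu$ solve $-\Delta p_j^\nu=1$ in $E_j^\nu$ with zero boundary values, and extend it by zero. By the maximum principle, $p_j^\nu$ increases to a bounded function $p_j$. The convergence holds in $C^1_{\rm loc}(E_j)$, and $p_j$ is positive and real analytic in $E_j$. Define $p(z)$ and $\xi(z)$ as in Lemma 2.

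**Lemma 6.** *Suppose $L_jz\in E_j$ for all $j$, and let $J$ be a triple of indices active for $p(z)$. Then $D_J\xi=0$ near $z$.*

*Proof.* Choose $\varepsilon_\nu\to0$ such that $p_j^\nu>2\varepsilon_\nu$ on $\{K_j\ge\lambda_j+1/\nu\}$ for all $j$. Let $\phi_\nu$ be an $\varepsilon_\nu$-cutoff. Then $f_j^\nu=\phi_\nu(p_j^\nu)$ tends to $1_{E_j}$ in $L^1$.

Integration by parts shows that $\phi_\nu'(p_j^\nu)|\nabla p_j^\nu|^2$ has integral $\int f_j^\nu$, which tends to $e_j$. This function is supported where $|K_j-\lambda_j|\le1/\nu$. By (3), (5) and (7),
$$\int Q_\nu(p^\nu,\xi^\nu)=\sum_j\int\phi_\nu'(p_j^\nu)|\nabla p_j^\nu|^2K_j[\mathbf f^\nu]-2\Lambda(\mathbf f^\nu)\longrightarrow\sum_j\lambda_je_j-2\Theta(\mathbf e)=0 .$$
Now apply Lemma 5 and the local $C^1$ convergence. ∎

**Lemma 7.** *Suppose $p_j$ agrees with a quadratic polynomial $q$ on a nonempty open subset of a component $U$ of $E_j$. Then $q$ has negative definite Hessian, and $U=\{q>0\}$ up to a null set.*

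*Proof.* By analyticity, $p_j=q$ on $U$. The integrals $\int|\nabla p_j^\nu|^2=\int p_j^\nu$ are bounded, so $p_j1_U\in H^1(\mathbb R^N)$. Let $U'$ be the component of $\{q>0\}$ containing $U$. On $U'$, the function $1_U=p_j1_U/q$ is locally in $H^1$, and hence constant. So $U'=U$ up to a null set, and $U'$ is bounded. Thus $q$ has a local maximum in $U'$. Its Hessian is nondegenerate, because $U'$ contains no line. ∎

### 4.4. Local rigidity

**Lemma 8.** *There is $\delta>0$ such that every maximizer with $\max_j|E_j\triangle B_{r_j}|<\delta$ is standard.*

*Proof.* Let $\eta>0$ be small. If $\delta$ is small enough, (5) and (6) give $B_{r_j-\eta}\subset E_j\subset B_{r_j+\eta}$. By the maximum principle,
$$p_j(u)=\frac{r_j^2-|u|^2}{2N}+O(\eta)\qquad(u\in E_j). \tag{8}$$
Let $U_j$ be the component of $E_j$ containing $0$.

*The sets $U_j$ are ellipsoids.* Change variables so that $L_1z=x$, $L_2z=y$, and $L_jz=\alpha_jx+\beta_jy$ for $j\ge3$, with $\alpha_j\beta_j\neq0$. By (8), all indices are active for $p(0)$. So Lemma 6 gives, near $0$,
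$$\nabla p_j(\alpha_jx+\beta_jy)=\alpha_j\nabla p_1(x)+\beta_j\nabla p_2(y). \tag{9}$$
Differentiate in $x$ and in $y$. The real Hessians $H_j$ satisfy
$$H_j(\alpha_jx+\beta_jy)=\alpha_jH_1(x)\alpha_j^{-1}=\beta_jH_2(y)\beta_j^{-1}.$$
Hence they are constant near $0$, and $H_2=\theta_jH_1\theta_j^{-1}$ with $\theta_j=\alpha_j/\beta_j$. Thus $H_1$ commutes with multiplication by each $\theta_j/\theta_3$.

The points $\infty,0,\theta_3,\dots,\theta_n$ do not lie on one circle, so one of these ratios is nonreal. Therefore $H_1$ is complex linear, and all the $H_j$ equal one Hermitian matrix $H$. By Lemma 7, $H$ is negative definite. By (9), there is $v$ with
$$\nabla p_j(u)=H(u-L_jv)\qquad(u\in U_j,\ 1\le j\le n). \tag{10}$$
By Lemma 7 again, $U_j=L_jv+TB_{t_j}$ for some $t_j>0$. Here $T$ is the positive multiple of $(-H)^{-1/2}$ with determinant $1$.

*There are no other components.* Suppose $u\in E_j\setminus U_j$, and use the coordinates (4). Put $u_0=r_ju/|u|$, so that $|u-u_0|\le\eta$. For $i\ne j$ and $w\in S_{u_0}$, let
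$$h_i^*(w)=\frac{\rho_i^2-|w-c_iu_0|^2}{2N}.$$
We saw that $S_{u_0}$ is a nonempty proper subset of each ball $B(c_iu_0,\rho_i)$. So it has a boundary point inside that ball. Near this point there is $w_i\in S_{u_0}$ with $h_i^*(w_i)>\min_kh_k^*(w_i)$. Let $S'$ be the convex hull of the $w_i$. By unitary invariance, these choices can be made uniformly in $u_0$.

For $w\in S'$ put $z=y^1u+y^0w$. If $\eta$ is small, then $L_iz\in U_i$ for $i\ne j$, and by (8)
$$h_i(w):=p_i(L_iz)/|\delta_i|^2=h_i^*(w)+O(\eta).$$
So the $h_i$ are bounded below on $S'$ independently of $\eta$, and no single $h_i$ is the smallest throughout $S'$. Since $S'$ is connected, two of them tie for the minimum at some point. Fix the corresponding $z$.

We claim that $j$ and two other indices are active for $p(z)$. The index $j$ is active because $p_j(u)=O(\eta)$. At $[y^0]$ we have $a_jy^0=0$ and $|a_iy^0|^2/p_i=1/h_i$. So two indices are maximal at $[y^0]$, and $j$ is not maximal near $[y^0]$. Points with a unique maximal index are dense. If only one index $l\ne j$ were active, it would therefore be maximal throughout a neighborhood of $[y^0]$. Then $|a_ky/a_ly|$ would have a local maximum at $[y^0]$ for some $k\neq l$. This is impossible for a Möbius map, and the claim follows.

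Apply Lemma 6 to this active triple. Formula (10) holds for its two indices other than $j$, so $\nabla p_j=H(\cdot-L_jv)$ near $u$. By Lemma 7, the component of $E_j$ containing $u$ is, up to a null set, an ellipsoid centered at $L_jv$. It therefore meets $U_j$, a contradiction.

Hence $E_j=U_j$. Comparing measures gives $t_j=r_j$. ∎

*End of the proof of Theorem B.* Let $\mathbf E$ be any maximizer. Its sets are bounded, by §4.2. By Proposition 4, $\mathbf E(\tau)$ is a continuous path of maximizers for $1\le\tau\le\infty$. By Lemma 8 and group invariance, any maximizer within $\delta$ of a standard tuple is standard. So the set of $\tau$ for which $\mathbf E(\tau)$ is standard is both open and closed. It contains $\infty$, and hence it contains $1$. ∎

## 5. Proof of Theorem C

We follow the concentration-compactness scheme of [CM], with Theorem A supplying the missing symmetrization.

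Since the $A_{jk}$ commute and are semisimple, we can write $\mathbb R^d=V_1\oplus\dots\oplus V_r$, where each $V_\alpha$ is a copy of $\mathbb R$ or $\mathbb C$ on which all $A_{jk}$ act as scalars. Lebesgue measure is the product of suitably normalized measures on the $V_\alpha$. The scalar datum on each $V_\alpha^m$ is nondegenerate.

Call $E$ *solid* if, whenever $x\in E$ and $|x'_\alpha|\le|x_\alpha|$ for all $\alpha$, also $x'\in E$. Replace every slice of every $E_j$ parallel to $V_\alpha$ by the centered ball of the same measure. This does not decrease $\Lambda$, by Fubini's theorem and either Theorem A or the real inequality [BLL]. The operation preserves inclusions between slices. So performing it for $\alpha=1,\dots,r$ in turn produces solid sets.

Let $s_\alpha(x)$ be the measure of the ball of radius $|x_\alpha|$ in $V_\alpha$.

**Lemma 9.** *For each $\mathbf e\in(0,\infty)^n$ there is a maximizing sequence of solid tuples whose first sets all contain a fixed neighborhood of $0$.*

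*Proof.* For $k\in\mathbb Z^r$ let $R_k=\{x:s_\alpha(x)\le2^{k_\alpha}\text{ for all }\alpha\}$. For a solid tuple $\mathbf E$ of measures $\mathbf e$, put $\mathcal D_j=\{k:R_k\subset E_j\}$. The boxes $R_{k+\mathbf 1}$ with $k\in\mathcal D_j$ cover $E_j$ up to a null set. The shells $\{2^{k_\alpha-1}<s_\alpha\le2^{k_\alpha}\text{ for all }\alpha\}$ are disjoint, so
$$\sum_{k\in\mathcal D_j}|R_k|\le2^re_j .$$

Take $k^1,\dots,k^n\in\mathbb Z^r$. The value of $\Lambda$ on boxes factors over $\alpha$. In each factor, keep only the $m$ constraints with the smallest $k_\alpha^j$. The sum of these $m$ numbers is at most
$$\frac mn\sum_jk_\alpha^j-\frac1n\Big(\max_jk_\alpha^j-\min_jk_\alpha^j\Big).$$
Hence, for some $c>0$,
$$\Lambda(R_{k^1+\mathbf 1},\dots,R_{k^n+\mathbf 1})\le C\prod_j|R_{k^j}|^{m/n}\,2^{-c|k^j-k^1|}.$$
Sum first over $k^1$ with the differences $k^j-k^1$ fixed, using Hölder's inequality. Then sum over the differences. This gives
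$$\Lambda(\mathbf E)\le C\prod_j\Big(\sum_{k\in\mathcal D_j}|R_k|^m\Big)^{1/n}\le C_{\mathbf e}\sup_{k\in\mathcal D_1}|R_k|^{(m-1)/n}.$$

So along a solid maximizing sequence, $E_1$ contains a box whose measure is bounded below. Dilations $x_\alpha\mapsto t_\alpha x_\alpha$ with Jacobian $1$, applied to all the sets, preserve $\Lambda$ and solidity. Choose one that gives all factors of this box equal measure. ∎

Fix $\mathbf e$. It suffices to find $\mathbf E$ with $|E_j|\le e_j$ and $\Lambda(\mathbf E)\ge\Theta(\mathbf e)$, since the sets can then be enlarged. By continuity of $\Theta$, we may therefore assume that any decrease of $e_1$ strictly decreases $\Theta(\mathbf e)$.

Let $\mathbf E^\nu$ be the sequence from Lemma 9. A solid set meets each line parallel to a real coordinate axis in an interval. So these sets have uniformly bounded perimeter in each cube. After passing to a subsequence, $E_j^\nu\to E_j$ in $L^1_{\rm loc}$, and $E_1$ contains a neighborhood of $0$. Put $F_j^\nu=E_j^\nu\setminus E_j$. Then
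$$|E_j\setminus E_j^\nu|\to0,\qquad|F_j^\nu|\to e_j':=e_j-|E_j| .$$

We claim that, for every $R$,
$$\sup_x|F_j^\nu\cap B(x,R)|\to0 . \tag{11}$$
For $x$ in a bounded set, this follows from local convergence. For large $x$, note that solidity gives $E_j^\nu\subset\{\prod_\alpha s_\alpha\le e_j\}$. The part of this fixed set in $B(x,R)$ has measure tending to $0$ as $|x|\to\infty$. Indeed, on that part one $s_\alpha$ is large, so another must be small. This proves (11).

Expand $\Lambda(\mathbf E^\nu)$ using $E_j^\nu=(E_j^\nu\cap E_j)\cup F_j^\nu$. Each mixed term $\Lambda(\mathbf G)$ has $G_i\subset E_i$ and $G_j=F_j^\nu$ for some $i\ne j$. Choose a set $I$ of $m$ indices containing $i$ but not $j$. By nondegeneracy, $L_j=\sum_{l\in I}C_lL_l$ with every $C_l$ invertible. Using $(L_l)_{l\in I}$ as coordinates, we get
$$\Lambda(\mathbf G)\le C_{\mathbf e}\sup_x|F_j^\nu\cap(x+C_iE_i)| .$$
This tends to $0$ by (11), because $E_i$ has finite measure. Therefore
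$$\Theta(\mathbf e)\le\Lambda(\mathbf E)+\Theta(\mathbf e'). \tag{12}$$

Suppose $\Theta(\mathbf e')>0$. Let $\mathbf G^\nu$ be a sequence given by Lemma 9 for $\mathbf e'$. There is $c>0$ with $|E_1\cap G_1^\nu|\ge c$ for all $\nu$. For $v\in\ker L_1$, the sets $E_j\cup(G_j^\nu+L_jv)$ have measures at most $e_1-c,e_2,\dots,e_n$.

Put $X=\bigcap_j L_j^{-1}E_j$ and $X^\nu=\bigcap_j L_j^{-1}G_j^\nu$. The value of $\Lambda$ on these unions is at least $|X\cup(X^\nu+v)|$. As $v\to\infty$ in $\ker L_1$, this tends to $\Lambda(\mathbf E)+\Lambda(\mathbf G^\nu)$. Letting $\nu\to\infty$ and using (12), we obtain
$$\Theta(e_1-c,e_2,\dots,e_n)\ge\Lambda(\mathbf E)+\Theta(\mathbf e')\ge\Theta(\mathbf e).$$
This contradicts the choice of $e_1$. So $\Theta(\mathbf e')=0$, and (12) completes the proof. ∎

## 6. Four sets

Put $M=(P_1L_1,P_2L_2)$ and $(M_1,M_2,M_3,M_4)=(P_1^{-1},P_2^{-1},\mathrm{Id},P_3P_1^{-1})$. Then
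$$L_j=M_jN_j^AM,\qquad (N_1^A,\dots,N_4^A)(x,y)=(x,\ y,\ x+y,\ x+Ay). \tag{13}$$
These changes of variables multiply $\Lambda$ and the $e_j$ by positive constants. So in Theorem D we may assume $L_j=N_j^A$.

Let $\Pi(A)=\prod_i(1+|\mu_i|)$, where the $\mu_i$ are the complex eigenvalues of $A$, with multiplicity. Krachun and Petrov [KP, Theorem 2 and the following remark] proved that
$$\inf_K\frac{|K+AK|}{|K|}=\Pi(A), \tag{14}$$
the infimum being over convex bodies. We adapt their slicing argument to get strict inequality.

**Lemma 10.** *If $A$ is invertible and not semisimple, then $|K+AK|>\Pi(A)|K|$ for every convex body $K$.*

*Proof.* We use induction on $d$. Suppose first that all eigenvalues have the same modulus $\ell$. Then Brunn–Minkowski gives $|K+AK|\ge(1+\ell)^d|K|=\Pi(A)|K|$. Equality would make $\ell^{-1}AK$ a translate of $K$. Then $\ell^{-1}A$ would preserve $K-K$, and so have bounded powers. Its eigenvalues have modulus $1$, so it would be semisimple, a contradiction.

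Otherwise, fix an eigenvalue with a nontrivial Jordan block, and choose an eigenvalue $\mu$ of different modulus. The real and imaginary parts of a $\mu$-eigenvector span an invariant subspace $Z$ of dimension $k\in\{1,2\}$; for real $\mu$ we take a real eigenvector. The induced map $\bar A$ on $\mathbb R^d/Z$ is not semisimple.

Let $f(x)$ and $g(x)$ be the $k$-dimensional volumes of the fibers of $K$ and $K+AK$ over $x\in\mathbb R^d/Z$. For $0<t<\max f$, the set $U_t=\{f\ge t\}$ is a convex body. Brunn–Minkowski in the fibers gives $g\ge(1+|\mu|)^kt$ on $U_t+\bar AU_t$. By the induction hypothesis,
$$|K+AK|\ge(1+|\mu|)^k\int_0^{\max f}|U_t+\bar AU_t|\,dt>(1+|\mu|)^k\,\Pi(\bar A)\,|K|=\Pi(A)|K|.\qquad∎$$

**Proof of Theorem D.** If $A$ is semisimple, apply Theorem C. The discriminant of the characteristic polynomial of $A$ is a rational function of $\mathcal L$ that is not identically zero. This gives the statement about generic data.

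Suppose $A$ is not semisimple, and take $\mathbf e=(1,1,2^d,\Pi(A))$. We always have $\Lambda(\mathbf E)\le|E_1||E_2|$. Also $\Lambda(K,K,2K,K+AK)=1$ for every convex body $K$ of volume $1$. By (14) and continuity, $\Theta(\mathbf e)=1$.

Suppose $\mathbf E$ attains this value. Then $1_{E_1}*1_{E_2}$ vanishes almost everywhere off $E_3$, and $1_{E_1}*1_{AE_2}$ vanishes almost everywhere off $E_4$. Replace $E_1$ and $E_2$ by their sets of density points. Then $E_1+E_2\subset\{1_{E_1}*1_{E_2}>0\}$, a set of measure at most $2^d$.

So equality holds in the Brunn–Minkowski inequality. For measurable sets of positive measure, this forces the sets to be homothetic convex bodies up to null sets [HM]. Thus $E_1$ and $E_2$ are translates of one convex body $K$ of volume $1$. The second convolution is positive on the interior of a translate of $K+AK$. Hence $|K+AK|\le e_4=\Pi(A)$, contradicting Lemma 10. ∎

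**Proof of Corollary E.** (1) In a suitable basis of $\mathbb R^2\cong\mathbb C$, the matrix $A$ is multiplication by some $a\notin\mathbb R$. Apply Theorem A to the forms $x,y,x+y,x+ay$. Discs are maximizers, and they correspond to ellipses in the original coordinates.

The four points of $\mathbb{CP}^1$ are not on one circle, so Theorem B applies whenever the radii are irredundant. The basis can locally be chosen to depend continuously on $\mathcal L$. So irredundancy holds on a nonempty open set of pairs $(\mathcal L,\mathbf e)$.

(2) By part 1 we may assume $A=gA'g^{-1}$, with $A'$ real diagonal and $|\det g|=1$. For $\mathcal L^0$, the matrices $A^0$ and $M_j^0$ in (13) are scalars, and $M^0$ has scalar blocks. By continuity of eigenvalues, $A'$ is close to $A^0$.

Let $\sigma_j=\pm|\det M_j|^{1/2}$, with the sign of $M_j^0$. The datum $L_j'=\sigma_jN_j^{A'}M^0$ is partially symmetric and close to $\mathcal L^0$. It has a maximizer by Theorem C, and we may Steiner symmetrize this maximizer in both axes. Theorem 4.3 of [CM] says that, under our hypotheses, such a maximizer consists of strongly convex sets with $C^\infty$ boundaries.

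Finally, $\mathcal L$ differs from $\mathcal L'$ by a linear change of the integration variable and by the area-preserving linear maps $\sigma_j^{-1}M_jg$ of the targets. These maps carry this maximizer to the required one. ∎
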